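\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Src}{\mathcal{S}}
\newcommand{\Ne}{\mathcal{N}}

\begin{document}
\title{\bf Codimension 2 brane worlds at arbitrary curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We derive exact matching conditions for a thick codimension 2 brane with
flat cosmological symmetry in six-dimensional Einstein gravity. No
derivative of the metric is assumed to be small. If the dominant energy
condition holds and the brane is subcritical, the corrections to the known
approximate conditions are controlled by explicit bounds. One correction
is as large as the curvature term in the Friedmann equation of Navarro and
Santiago, and invalidates that equation. In its place we prove two
nonlinear results. In an asymptotically conical bulk, an expanding brane
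of fixed circumference undergoes at most $O(\sqrt{\ln\tau})$ $e$-folds in a
time $\tau$, whatever it is made of. Outside a slowly expanding brane of
nearly pure tension, a bulk containing only a positive cosmological
constant has unbounded curvature that is visible from the brane.
\end{abstract}
\newpage

\section{Introduction}

The observed expansion of the universe is far slower than the vacuum
energy of particle physics would suggest, and four-dimensional adjustment
mechanisms face a well known obstruction \cite{Weinberg}. Brane worlds are
of interest here because the energy on a brane may curve the extra
dimensions instead of the brane itself. To find out whether it does, one
needs matching conditions that relate the energy-momentum tensor (EMT) of
the brane to the geometry around it.

In codimension one the Israel conditions \cite{Israel} do this exactly,
and lead to a Friedmann equation \cite{BDL}. In codimension two a tension
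produces only a deficit angle, which is the origin of the self-tuning
proposals \cite{CLP}, but other kinds of matter have no regular thin limit
\cite{GT,CDGV}. Navarro and Santiago \cite{NS} therefore considered a
thick brane. They assumed that derivatives along the brane are negligible
throughout its interior, and obtained approximate matching conditions in
terms of the integrated EMT. Inserting these in the radial constraint, for
a brane of nearly pure tension, they found a Friedmann equation and
concluded that a bulk cosmological constant suffices for a realistic
cosmology. The accuracy of their approximation has to be checked in each
model, using the very interior solution that matching is meant to avoid.

Later work has gained control by restricting the problem. Vinet and Cline
\cite{VC} treated matter perturbatively on a core with a step profile.
Matching for maximally symmetric branes has been developed for rings
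\cite{BHRT} and for vortices \cite{BDW}, and it was argued in \cite{BHRT}
that the radial constraint should be read as a condition on the source
rather than on its curvature. The nonlinear cosmology of a ring in an
empty bulk was studied numerically in \cite{NSHK}, where solutions that
relax to a static cone were found. The no-go theorem of \cite{NP} concerns
thin, maximally symmetric branes in a compact bulk, and leaves out both
finite thickness and infinite volume. The time-dependent theorem of
\cite{Tonioni} needs a compact internal space and a strengthened strong
energy condition. We know of no earlier bound on the error of the matching
conditions for a general time-dependent core.

In this paper we obtain such bounds for spatially flat, homogeneous and
isotropic branes, the class for which the cosmology of \cite{NS} was
derived. We replace the assumptions of weak curvature and nearly pure
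tension by the dominant energy condition and one inequality at the brane
boundary. The main tool is Thorne's C-energy \cite{Thorne}. Its
monotonicity, and the resulting absence of trapped surfaces, are known for
cylindrical systems in four dimensions \cite{BCM,Hayward}. We combine it
with virial identities of the type used for radial wave maps \cite{CTZ}.

The next section contains the exact matching conditions, the bounds on
their corrections, and examples that show how far these can be improved.
In the third section we explain what becomes of the Friedmann equation of
\cite{NS}. We then bound the expansion of a brane in a conical bulk, and
show that the weakly gravitating cosmology of \cite{NS} has no bulk of
bounded curvature.

\section{Exact matching conditions for a codimension 2 brane}

How much of the geometry at the edge of a thick brane is fixed by its
integrated EMT, when the interior may be strongly curved and rapidly
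varying? And how large can the remainder be? We use the mostly plus
signature and set the 6D fundamental mass to one, so that $G_{MN}=T_{MN}$,
with any cosmological constant included in $T_{MN}$. The metric is
\begin{equation}
ds^2=g_{(2)}+A^2d\vec x^{\,2}+L^2d\theta^2,\qquad
\alpha\equiv\ln A,\qquad W\equiv A^3L .
\end{equation}
Here $g_{(2)}$ is a Lorentzian metric on the plane of time and radius,
$\nabla$ will denote its covariant derivative, and $A$, $L$ are functions
on that plane. The brane fills the region between a regular axis, $L=0$,
and a timelike boundary $B$. On $B$ we denote proper time by $\tau$, the
unit tangent by $U$ and the outward unit normal by $n$, and we write
$A=a(\tau)$, $L=\ell(\tau)$, $H=\dot a/a$. The quantities to be matched
are the extrinsic curvatures
\begin{equation}
k_t=n\cdot\nabla_UU,\qquad k_x=n(\alpha),\qquad k_\theta=n(\ln L).
\end{equation}

We call a point \emph{subcritical} if $\nabla W$ is spacelike and points
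outwards there. At such a point we define
\begin{equation}
b=\frac{|\nabla W|}{A^3},\qquad e=\frac{\nabla W}{|\nabla W|},
\end{equation}
and let $u$ be the future unit vector orthogonal to $e$. Regularity gives
$b=1$ on the axis, and a static cone has deficit angle $2\pi(1-b)$.
Writing $\beta=b|_B$ and $U=\cosh\zeta\,u+\sinh\zeta\,e$, we have
\begin{equation}
\beta\sinh\zeta=\dot\ell+3H\ell,\qquad
\beta\cosh\zeta=\ell\,(k_\theta+3k_x).\label{zeta}
\end{equation}
We make two physical assumptions: \emph{the brane obeys the dominant
energy condition, and $B$ is subcritical}. The second means
$\ell(k_\theta+3k_x)>|\dot\ell+3H\ell|$, and generalises the requirement
that the deficit angle be less than $2\pi$.

Let $\varrho=T(u,u)$, $j=T(u,e)$ and $P_r=T(e,e)$, and let $P$ and
$P_\theta$ be the pressures along $\vec x$ and $\theta$. From the energy
condition we only need $\varrho\ge|j|$ and $\varrho\ge P_r$. Since
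$WR^x_x=-\nabla\cdot(W\nabla\alpha)$ and
$WR^\theta_\theta=-\nabla\cdot(W\nabla\ln L)$, two of the Einstein
equations are
\begin{align}
\nabla\cdot(W\nabla\alpha)&=-W\Src,\qquad
\Src\equiv\tfrac14(\varrho+P-P_r-P_\theta),\label{alphaeq}\\
\nabla^2W&=-W(\varrho-P_r).\label{Weq}
\end{align}
The rest are most easily found from the three-dimensional metric
$\hat g=A^6g_{(2)}+W^2d\theta^2$. Reduction along $\vec x$ turns the
Einstein--Hilbert Lagrangian into
$\sqrt{-\hat g}\,[\hat R-12(\hat\nabla\alpha)^2]$, so that
\begin{equation}
\hat G_{ij}=T_{ij}+12\,\partial_i\alpha\,\partial_j\alpha
-6\,\hat g_{ij}(\hat\nabla\alpha)^2 .
\end{equation}
In a subcritical region we can use $W$ as a coordinate, together with a
time $t$ that is constant on the integral curves of $e$. Then
\begin{equation}
\hat g=-F^2dt^2+\frac{dW^2}{b^2}+W^2d\theta^2,\qquad
u=\frac{\partial_t}{N},\qquad e=A^3b\,\partial_W,\qquad F=A^3N .
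\end{equation}
The orthonormal $uu$, $ue$, $ee$ and $\theta\theta$ components of $\hat G$
are, in that order,
\[
-\frac{b\,\partial_Wb}{W},\quad
-\frac{\partial_tb}{FW},\quad
\frac{b^2\partial_WF}{FW},\quad
\frac bF\Big[\partial_W(b\,\partial_WF)
-\partial_t(F^{-1}\partial_tb^{-1})\Big].
\]
With $\alpha_u=u(\alpha)$ and $\alpha_e=e(\alpha)$, the first three
components and the sum of the last two give
\begin{gather}
e(b)=-L(\varrho+6\alpha_u^2+6\alpha_e^2),\qquad
u(b)=-L(j+12\alpha_u\alpha_e),\label{beq}\\
b\,e(\ln F)=L(P_r+6\alpha_u^2+6\alpha_e^2),\label{Feq}\\
\partial_W(Wb\,\partial_WF)-\partial_t(WF^{-1}\partial_tb^{-1})
=\frac{FW}{A^6b}(P_r+P_\theta+12\alpha_u^2).\label{vireq}
\end{gather}

Any outward spacelike or null direction has the form $v=e+cu$ with
$|c|\le1$. Along it $v(\ln W)=b/L$, and eq.~(\ref{beq}) gives
\begin{equation}
-v(b)=L\left[\varrho+cj+6\,v(\alpha)^2+6(1-c^2)\alpha_u^2\right]
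\ \ge\ 6L\,v(\alpha)^2 .\label{mono}
\end{equation}
This is the monotonicity of the C-energy. If we move inwards from a
subcritical point along a spacelike or null curve, $b$ cannot decrease, so
the curve remains subcritical. In particular every spacelike disc that
spans the brane is subcritical, with $0<b\le1$. We take the interior to be
swept out by such discs, and consider times at which the integral curve of
$e$ that ends on $B$ is contained in it all the way to the axis. These
curves will be our slices. We label them by $t=\tau$, so that
$N|_B=\cosh\zeta$, and write $dr=dW/(A^3b)$ for proper length along them.

As in \cite{NS}, the 4D EMT is the integral of the 6D one per unit
four-volume of the boundary:
\begin{equation}
\langle f\rangle\equiv\frac{2\pi}{a^3}\int NWf\,dr,\qquad
(\rho,p,p_r,p_\theta)=\langle(\varrho,P,P_r,P_\theta)\rangle .
\end{equation}
Only the choice of slices is different, and for a static brane it is the
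same. We will also use $W_B=a^3\ell$ and
\begin{equation}
\D V\equiv\frac1{a^3}\frac{d}{d\tau}(a^3\ell\,V),\qquad
\K\equiv12\langle\alpha_u^2\rangle,\qquad
\G\equiv12\langle\alpha_e^2\rangle .
\end{equation}

We can now integrate the field equations without dropping any term. For a
vector field $J$ on the plane, the divergence theorem between neighbouring
slices reads
\begin{equation}
\int N\,\nabla\cdot J\,dr=J\cdot n|_B-N\,J\cdot e|_{\rm axis}
-\frac{d}{d\tau}\int J\cdot u\,dr .\label{div}
\end{equation}
This applies directly to eqs.~(\ref{alphaeq}) and (\ref{Weq}). When
eq.~(\ref{vireq}) is integrated over $0\le W\le W_B(\tau)$, the terms at
the moving upper limit add up to $W_B\,\omega(U)$, where
\begin{equation}
\omega=b\,\partial_WF\,dt+F^{-1}\partial_tb^{-1}\,dW
\end{equation}
is the connection form of the frame $(\partial_t/F,\,b\,\partial_W)$ of
$A^6g_{(2)}$. In that metric the geodesic curvature of $B$, per unit
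$\tau$, is $\omega(U)+\dot\zeta$. By the conformal transformation law it
also equals $k_t+3k_x$. The three integrations therefore give the exact
matching conditions
\begin{align}
\ell\,k_x&=-\frac{\rho+p-p_r-p_\theta}{8\pi}+\D V_1,\label{M1}\\
\ell\,(k_t+3k_x-\dot\zeta)&=\frac{p_r+p_\theta+\K}{2\pi}+\D V_2,\label{M2}\\
\ell\,(k_\theta+3k_x)&=\chi-\frac{\rho-p_r}{2\pi},\label{M3}
\end{align}
where
\begin{equation}
V_1=\frac1{W_B}\int W\alpha_u\,dr,\qquad
V_2=-\frac1{W_B}\int W\,u(\ln b)\,dr,\qquad
\chi=\frac{F|_{\rm axis}}{a^3}.
\end{equation}
The cosmological matching conditions of \cite{NS} result from dropping
$V_1$, $V_2$, $\K$ and $\dot\zeta$ and setting $\chi=1$. We can also
evaluate $\omega(U)$ with eqs.~(\ref{beq}) and (\ref{Feq}), which gives
the radial constraint on $B$:
\begin{gather}
k_t+3k_x-\dot\zeta=\frac{\ell\,\Pi}{\beta},\label{constraint}\\
\Pi\equiv T(e,n)|_B+6(H^2+k_x^2)\cosh\zeta-12Hk_x\sinh\zeta .\nonumber
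\end{gather}
Comparing it with eq.~(\ref{M2}) we find
\begin{equation}
p_r+p_\theta+\K=\frac{2\pi\ell^2\,\Pi}{\beta}-2\pi\,\D V_2 .\label{virial}
\end{equation}
As a check, for a static ring in vacuum with $\beta=1-\rho/2\pi$,
eqs.~(\ref{M1}) and (\ref{virial}) reproduce eqs.~(28b) and (29) of
\cite{NSHK}, which were derived from the Israel conditions.

These identities become useful once the terms that depend on the interior
are bounded. Define $I_u=\int L\alpha_u^2\,dr/b$ and
$I_e=\int L\alpha_e^2\,dr/b$. Dividing the first of eqs.~(\ref{beq}) by
$b$ and integrating gives
\begin{equation}
6(I_u+I_e)\le C,\qquad C\equiv\ln(1/\beta).\label{energy}
\end{equation}
Since $W^2b\,dr/L=W\,dW$, the Cauchy--Schwarz inequality gives
$V_1^2\le I_u/2$. Also, eq.~(\ref{mono}) with $c=\pm1$ says that
$|u(b)|\le-e(b)$. We conclude that
\begin{equation}
|V_1|\le\sqrt{C/12},\qquad |V_2|\le C .\label{Vbounds}
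\end{equation}
Both bounds involve only the value of $\beta$ on the boundary. The
constant in the first is optimal: an empty core with $\alpha=0$ and
$\alpha_u=cb$ on one slice, for constant $c$, has $V_1=cW_B/2$ and
$C=3c^2W_B^2$.

It remains to deal with the deficit angle. Eq.~(\ref{M3}) contains the
unknown redshift $\chi$, so it is better to integrate eq.~(\ref{beq})
directly:
\begin{equation}
2\pi(1-\beta)=\rho_0+\Delta,\qquad
\rho_0=2\pi\!\int\! L\varrho\,dr,\qquad
\Delta=12\pi\!\int\! L(\alpha_u^2+\alpha_e^2)\,dr .\label{deficit}
\end{equation}
Here $\rho_0$ is the proper energy of the cross section. Static identities
of this type are familiar for cosmic strings \cite{Garfinkle}. What we
need is an upper bound on $\Delta$. Eqs.~(\ref{beq}) and (\ref{Feq}) give
$b\,e(\ln Fb)=L(P_r-\varrho)\le0$, so $F\ge Fb\ge a^3\beta$ on each slice.
Hence
\begin{equation}
\beta\Delta\le\frac{\K+\G}{2},\qquad
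I_u\le\frac{\K}{24\pi\beta},\qquad
I_e\le\frac{\G}{24\pi\beta}.\label{KG}
\end{equation}
Eq.~(\ref{virial}) already controls $\K$. To control $\G$, let
$\varphi=\alpha-\ln a(t)$. This vanishes on $B$, so Cauchy--Schwarz gives
$\varphi^2\le I_e\ln(W_B/W)$. Applying eq.~(\ref{div}) to
$J=W\varphi\nabla\alpha$, with $\nabla t=-u/N$, we get
\begin{equation}
\G=\K-24\pi H\ell\,V_1+12\langle\varphi\Src\rangle+\D V_3,\qquad
V_3=-\frac{24\pi}{W_B}\int W\varphi\,\alpha_u\,dr .\label{Geq}
\end{equation}
Since $\int W\ln(W_B/W)\,dW=W_B^2/4$, we have
$|V_3|\le12\pi\sqrt{I_uI_e}\le\pi C$. The two middle terms are estimated
with eq.~(\ref{KG}) and $\sqrt{xy}\le(x+y)/2$:
\begin{equation}
24\pi|H\ell\,V_1|\le\frac\K2+\frac{6\pi H^2\ell^2}{\beta},\qquad
12|\langle\varphi\Src\rangle|\le\frac\G2+\frac{3m^2}{\pi\beta},
\end{equation}
where
\begin{equation}
m\equiv\Big\langle|\Src|\sqrt{\ln(W_B/W)}\Big\rangle
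\end{equation}
is a logarithmic moment of the source in eq.~(\ref{alphaeq}). It vanishes
for pure tension. Moving $\G/2$ to the left of eq.~(\ref{Geq}) and using
eq.~(\ref{KG}) once more,
\begin{equation}
\beta\Delta\le2\K+\frac{6\pi H^2\ell^2}{\beta}+\frac{3m^2}{\pi\beta}
+\D V_3 .\label{Delta}
\end{equation}

The $V_i$ enter only through total derivatives, so it is natural to
average over a time interval $[\tau_1,\tau_2]$. We define
\begin{equation}
\overline f=\frac{\int a^3f\,d\tau}{\int a^3d\tau},\qquad
\varepsilon=\frac{a_1^3\ell_1+a_2^3\ell_2}{\int a^3d\tau},\qquad
C_*=\max\{C(\tau_1),C(\tau_2)\}.
\end{equation}
If $a$ and $\ell$ change little, $\varepsilon\simeq2\ell/(\tau_2-\tau_1)$.
Eqs.~(\ref{M1}), (\ref{virial}), (\ref{Vbounds}) and (\ref{Delta}) now
give the main result of this section. \emph{For every subcritical brane
that obeys the dominant energy condition, and every time interval,}
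\begin{gather}
\left|\,\overline{\ell k_x}
+\frac{\overline{\rho+p-p_r-p_\theta}}{8\pi}\right|
\le\varepsilon\sqrt{\frac{C_*}{12}},\label{A1}\\
\left|\,\overline\K-\overline{\K_B}\,\right|\le2\pi\varepsilon\,C_*,\qquad
\K_B\equiv\frac{2\pi\ell^2\Pi}{\beta}-p_r-p_\theta,\label{A2}\\
0\le\overline{\beta\,[2\pi(1-\beta)-\rho_0]}
\le\overline{\Big(2\K_B+\frac{6\pi H^2\ell^2}{\beta}
+\frac{3m^2}{\pi\beta}\Big)}+5\pi\varepsilon\,C_* .\label{A3}
\end{gather}

The first inequality matches $k_x$ at any curvature and for any equation
of state. The second expresses the correction $\K$ through boundary data
and the integrated EMT. The third matches $\beta$, and is informative when
the brane is close to pure tension and its boundary evolves slowly. Given
$k_x$ and $\beta$, eqs.~(\ref{zeta}) and (\ref{constraint}) determine
$k_\theta$ and $k_t$. The limit $\varepsilon\to0$ plays the part of the
thin limit in codimension one.

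Some averaging is unavoidable, since a gravitational wave crossing an
empty tube produces $k_x\neq0$ with no EMT at all. A quantity like $m$ is
unavoidable too, for a reason that goes back to \cite{GT}. To see this,
put $y=\ln W$, choose a bump function $\mu(y)\ge0$ with
$\mu_0=\int\mu\,dy\le1$, and set $q=\delta\int_{-\infty}^y\mu$ with
$0<\delta\le1/4$. Consider the static metric, flat near the axis, with
\begin{equation}
\frac{d\alpha}{dy}=-q,\qquad \frac{d\ln b}{dy}=-\mu-6q^2,\qquad
\frac{d\ln F}{dy}=6q^2 .
\end{equation}
The field equations give
\[
\varrho=\mu\,b^2/L^2,\qquad P_r=0,\qquad
P_\theta=6q(2\delta-q)\varrho,\qquad \Src=(\delta-q)\varrho .
\]
The dominant energy condition holds, and the matter is pure tension up to
$O(\delta)$. For a boundary outside the bump, $\rho=2\pi\beta(e^{\mu_0}-1)$
and $\beta=\exp(-\mu_0-6\int q^2dy)$. By narrowing the bump or moving the
boundary we can give $\beta$ any value in $(0,e^{-\mu_0})$. Thus, for
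fixed $\rho<\pi$ and arbitrarily small $\delta$, every $\beta$ between
$\rho/2\pi$ and $1-\rho/2\pi$ occurs for an exactly flat brane. Weak
curvature and $|p_r+p_\theta|\ll\rho$ do not by themselves fix the deficit
angle. In \cite{NS} such concentrated cores are tacitly excluded when the
extrinsic curvature inside the brane is estimated by its boundary value.

\section{Cosmology on a subcritical codimension 2 brane}

For a bulk with $T_{MN}=-\Lambda g_{MN}$, the Friedmann equation of
\cite{NS} is, in our notation,
\begin{align}
3\Big(H^2+\frac{\ddot a}{a}\Big)
={}&\Lambda+\frac{p_r+p_\theta}{2\pi\ell^2}\nonumber\\
&-\frac{3(\rho+p)^2+(p_r+p_\theta)(2\rho-6p-5p_r+3p_\theta)}
{32\pi^2\ell^2}.\label{NSF}
\end{align}
Its exact counterpart is eq.~(\ref{virial}). The neglected term $\K$ is of
order $H^2\ell^2$ when the core expands together with its boundary. This
is tiny, but in eq.~(\ref{NSF}) it would be divided by $\ell^2$, so it
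competes with the left hand side.

An exact solution shows the effect. Take the product of $dS_4$, with
$6H^2=\Lambda$, and a surface of Gaussian curvature
$\Lambda/2+\varrho_T(r)$. This solves the Einstein equations for any
tension profile $\varrho_T\ge0$. Let $\Lambda\ell^2\ll\rho\ll1$, so that
the hypotheses of \cite{NS} are met. Then $\rho+p=0$ and
$p_r=p_\theta=-\pi\ell^2\Lambda[1+O(\rho)]$ on the slices used there. The
right hand side of eq.~(\ref{NSF}) is $O(\rho\Lambda)$, while the left
hand side is $\Lambda$. Eq.~(\ref{NSF}) is therefore false in general. In
eq.~(\ref{virial}), by contrast, $\K\simeq12\pi H^2\ell^2$ cancels the
$H^2$ term on the right. That equation is a virial theorem for the
transverse pressures, in line with the reading proposed in \cite{BHRT} for
maximally symmetric rings.

To learn about $a(\tau)$ we have to go into the bulk. Outside the brane we
use null coordinates,
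\begin{equation}
g_{(2)}=\Omega^2dz^+dz^-,\qquad z^\pm=\pm\tau\ \mbox{ on }B,
\end{equation}
both of which increase outwards, and we denote derivatives by subscripts.
On $B$ we have $\Omega=1$ and $\partial_\pm=(n\pm U)/2$. The
\emph{diamond} over $[\tau_1,\tau_2]$ is the exterior region
$z^+\le\tau_2$, $z^-\le-\tau_1$. Its tip $Q$ is the farthest point that a
signal sent from the brane at $\tau_1$ can reach if it is to return by
$\tau_2$.

Consider first any bulk that obeys the dominant energy condition. Suppose
that $Q$ is subcritical and that the brane is expanding, in the sense that
$a^3\ell$ does not decrease. By eq.~(\ref{mono}) the whole diamond is
subcritical, and $6\,d\alpha^2\le-d\ln b\;d\ln W$ along its two null
edges. Integrating with Cauchy--Schwarz,
\begin{equation}
6(\alpha_Q-\ln a_i)^2\le E\,\ln\frac{W_Q}{W_B(\tau_i)},\qquad
E\equiv\ln\frac{\max(\beta_1,\beta_2)}{b_Q},\qquad i=1,2.\label{edges}
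\end{equation}
Next we bound $W_Q$. Eq.~(\ref{Weq}) gives $W_{+-}\le0$, so $W_+$ on the
edge $z^-=-\tau_1$ is at most its value on $B$ at the same $z^+$. That
value is
\[
\tfrac12\Big(\dot W_B+\sqrt{\dot W_B^2+a^6\beta^2}\Big)
\le\dot W_B+\frac{\beta W_B}{2\ell}.
\]
Integrating along the edge, and using $W_B\le W_B(\tau_2)$,
\begin{equation}
\ln\frac{W_Q}{W_B(\tau_2)}\le X\equiv
\ln\Big(1+\int_{\tau_1}^{\tau_2}\frac{\beta\,d\tau}{2\ell}\Big).
\end{equation}
We now add the two inequalities (\ref{edges}) and use
$(x-y)^2\le2x^2+2y^2$. \emph{The number of $e$-folds, $\Ne=\ln(a_2/a_1)$,
obeys}
\begin{equation}
\Ne^2\le E\left[\Ne+\frac23X+\frac13\ln\frac{\ell_2}{\ell_1}\right].
\label{efolds}
\end{equation}

The assumption on $Q$ can be traded for one on the initial data. Suppose
that the initial slice is asymptotically conical, by which we mean only
that it is subcritical far from the brane with $b\to\beta_\infty>0$. Every
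point of its future development lies on an incoming null ray from this
slice, so eq.~(\ref{mono}) gives $b\ge\beta_\infty$ at all later times. In
particular the brane stays subcritical. If its core obeys the dominant
energy condition we also have $\beta\le1$, and
$E\le C_\infty\equiv\ln(1/\beta_\infty)$. For constant $\ell$,
eq.~(\ref{efolds}) becomes
\begin{equation}
\ln\frac{a(\tau)}{a(0)}\le C_\infty+
\sqrt{\frac23\,C_\infty\ln\Big(1+\frac{\tau}{2\ell}\Big)}\label{sqrtlog}
\end{equation}
for as long as the solution exists. If $\ell$ and $1/\ell$ grow at most as
powers of $\tau$, we still get $\Ne=O(\sqrt{\ln\tau})$. \emph{The scale
factor grows more slowly than any power of time.} This is a dynamical form
of self-tuning, valid through any phase transition on the brane, and an
analytic counterpart for general cores of the relaxation found numerically
in \cite{NSHK}. But it screens matter and radiation as well as vacuum
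energy. Subcriticality matters here, since supercritical strings can
inflate \cite{NiS}.

The bound (\ref{efolds}) is close to the best possible. In vacuum we can
normalise $t$ so that $Fb=1$. Then $\alpha$ obeys the flat radial wave
equation in $(t,W)$, and
$C_\infty=6\int W[(\partial_t\alpha)^2+(\partial_W\alpha)^2]\,dW$. Take
the following superposition of Weber--Wheeler pulses \cite{WW}:
\begin{align}
\alpha&=c\int_0^\infty\frac{dk}{k}(e^{-k}-e^{-Rk})J_0(kW)\cos kt\nonumber\\
&=c\,{\rm Re}\Big[{\rm arsinh}\frac{R+it}{W}-{\rm arsinh}\frac{1+it}{W}\Big].
\end{align}
Parseval's identity gives $C_\infty=6c^2\ln[(1+R)^2/4R]$. On the tube
$W=1$, between $t=-R$ and $t=0$, we find $X=\ln(1+R/2)$ and
$\Ne=c\,[\ln R+O(1)]$. As $R\to\infty$ at fixed $C_\infty$, the ratio
$\Ne^2/(C_\infty X)$ tends to $1/6$, while eq.~(\ref{efolds}) allows
$2/3$. The bound on $\Ne$ can therefore be improved by at most a factor of
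two in general.

We turn to a bulk that contains only a cosmological constant $\Lambda>0$,
the case proposed in \cite{NS} for a weakly gravitating brane. Its static
solutions with flat sections are known to be singular away from the axis
\cite{RS,GP}. One might hope that the expansion replaces this singularity
by a horizon or a smooth cap, as it does in $dS_6$ and $dS_4\times S^2$.
We will show that a slow expansion cannot. We assume that for all
$\tau\ge0$ the boundary is subcritical, $a(\tau)\ge a(0)=1$, and
\begin{equation}
0<-k_x\pm H<\frac{\Lambda\ell}{2\beta}\,e^{-|\zeta|},\qquad
\int_0^\infty\!\sqrt{a^3\ell}\;(-k_x-H)\,d\tau=\infty .\label{window}
\end{equation}
Nothing is assumed about the interior.

These conditions cover the ever-expanding cosmology of \cite{NS}. There
$\ell$ is constant and $p_r+p_\theta\simeq-2\pi\Lambda\ell^2/\beta$ is
tuned, so that
\[
-k_x\simeq\frac{\Lambda\ell}{4\beta}+\frac{\rho+p}{8\pi\ell}.
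\]
The evolution is conventional when the matter density satisfies
$\rho_m\ll\Lambda\ell^2$, and then $H^2\sim\Lambda\rho_m\ll(\Lambda\ell)^2$.
So $-k_x\pm H$ lies near the middle of the allowed range.

With $s=-\alpha$, $w=\ln W$ and $\hat\Omega=A^3\Omega$, the bulk equations
are
\begin{gather}
W_{+-}=-\tfrac12\Lambda\Omega^2W,\qquad
s_{+-}=\tfrac18\Lambda\Omega^2-\tfrac12(w_+s_-+w_-s_+),\label{wave1}\\
(\ln\hat\Omega^2)_{+-}=-\tfrac12\Lambda\Omega^2-12s_+s_-,\label{wave2}\\
\partial_\pm(\hat\Omega^{-2}W_\pm)=-12\,\hat\Omega^{-2}Ws_\pm^2 .\label{ray}
\end{gather}
They come from eqs.~(\ref{alphaeq}) and (\ref{Weq}) and from the
$\theta\theta$ and $\pm\pm$ components of $\hat G$. In $1+1$ dimensions
the semilinear wave equations (\ref{wave1}), (\ref{wave2}) can be evolved
in radius just as in time, and the Bianchi identity propagates the
constraints (\ref{ray}). The metric and extrinsic curvature of $B$ for
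$\tau\ge0$ thus determine a unique maximal union of regular diamonds,
which we call the \emph{radial development}. Each of its points can
exchange light signals with the brane.

The curvature we will follow is $Z=(\nabla\alpha)^2=4s_+s_-/\Omega^2$. It
is minus the sectional curvature of the planes tangent to the $\vec x$
directions, an eigenvalue of the Riemann operator. Where $s_\pm>0$ we
define
\begin{equation}
\xi_\pm=\frac{w_\pm}{s_\pm},\qquad Y_\pm=\xi_\pm Z,\qquad
D_\pm=\frac{\partial_\pm}{s_\pm},
\end{equation}
so that $D_\pm$ is $d/ds$ along a null ray. Then
\begin{align}
\partial_\mp(\sqrt W s_\pm)&=\tfrac18\sqrt W\,\Omega^2(\Lambda-Y_\pm),
\label{Ta}\\
D_\mp\xi_\pm&=-\frac{\Lambda}{2Z}(4+\xi_\pm)
+\tfrac12\xi_\pm(\xi_\pm-\xi_\mp),\label{Tb}\\
D_\pm Y_\pm&=\tfrac12\xi_\pm(\Lambda-Y_\mp)
-Z\left[6+\tfrac32(\xi_\pm+2)^2\right].\label{Tc}
\end{align}
The first two follow from eq.~(\ref{wave1}). For the third, write
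$Y_\pm=4A^6W^{-3/2}(\hat\Omega^{-2}W_\pm)(\sqrt Ws_\mp)$ and differentiate
with eqs.~(\ref{ray}) and (\ref{Ta}).

The central observation is that the inequalities
\begin{equation}
s_\pm>0,\qquad \xi_\pm>-4,\qquad Y_\pm<\Lambda/2\label{region}
\end{equation}
hold throughout the radial development. They hold on $B$ by
eq.~(\ref{window}), since there $s_\pm=(-k_x\mp H)/2$ and
$w_\pm=\beta e^{\pm\zeta}/2\ell$. Suppose that one of them fails in some
diamond, and take a point of failure with least $z^++z^-$. All of them
hold on the two rays leading from $B$ to that point. By eq.~(\ref{Ta}),
$s_\pm$ are still positive at the point. For $\eta_\pm=4+\xi_\pm$,
eq.~(\ref{Tb}) reads
\[
D_\mp\eta_\pm=\tfrac12\eta_\pm(\eta_\pm-\eta_\mp-4-\Lambda/Z)+2\eta_\mp
\ \ge\ -{\rm const}\cdot\eta_\pm ,
\]
so $\eta_\pm$ cannot reach zero. Finally, if $Y_\pm=\Lambda/2$ then
$\xi_\pm>0$, and eq.~(\ref{Tc}) with $Y_\mp>-4Z$ gives
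\[
D_\pm Y_\pm<-\tfrac14\Lambda\xi_\pm-4Z\xi_\pm-12Z<0 .
\]
So $Y_\pm$ cannot reach $\Lambda/2$ from below, and eq.~(\ref{region}) is
proved. It already excludes a smooth cap, because $\ln(L/A)=w+4s$
increases outwards.

Suppose now, for a contradiction, that $Z\le Z_m$ in the whole
development. Wherever $\xi_\pm\ge0$, eqs.~(\ref{Tb}) and (\ref{region})
give
\begin{equation}
D_\mp\xi_\pm\le-\tfrac12(4+\xi_\pm)\Big(\frac\Lambda Z-\xi_\pm\Big)
\le-\max\Big\{\frac{\xi_\pm^2}{2},\frac{\Lambda}{Z_m}\Big\}.
\end{equation}
Every ray leaves $B$ with $s\le0$. Hence $\xi_\pm\le2/s$ at all points
with $s>0$, and $\xi_\pm<0$ at all points with $s>1+2Z_m/\Lambda$. At the
latter points $0<-Y_\pm<4Z$, and eq.~(\ref{Tc}) gives
\begin{equation}
D_\pm(-Y_\pm)\ge6Z\ge\tfrac32(-Y_\pm).
\end{equation}
So $-Y_\pm$ grows exponentially with $s$ while staying below $4Z_m$. It
follows that $s$ is bounded on each ray of the development.

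Consider the ray $z^-=0$ that leaves the brane at $\tau=0$. Since $s$ is
bounded on it and $dw/ds=\xi_+\le2/s$, $W$ is bounded on it too. Therefore
$\int\sqrt Ws_+\,dz^+$ is finite. By eq.~(\ref{Ta}) the integrand is at
least its value on $B$ at the same $z^+$, whose integral over all
$\tau\ge0$ diverges by eq.~(\ref{window}). The ray must then leave the
development at a finite $z^+$, so some diamond is not entirely regular.

To finish we use a first-singularity argument, as is customary in
spherical collapse \cite{Dafermos}. In that diamond choose a missing point
$Q$ with least $z^++z^-$. The diamond with tip $Q$ is regular except at
$Q$. On it $s$ is bounded, since it increases outwards and is bounded on
both edges. Then $W$ is bounded away from zero, because $w+4s$ increases
outwards. The functions $W$ and $\ln\hat\Omega^2$ are bounded above,
because their mixed derivatives are negative, and so
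$\Omega=e^{3s}\hat\Omega$ is bounded. The first of eqs.~(\ref{wave1}) now
bounds $w_\pm$. The second is then a linear system for $s_\pm$ with
bounded coefficients, and Gronwall's inequality bounds $s_\pm$. Last,
eq.~(\ref{wave2}) bounds $\ln\hat\Omega$ and its first derivatives. A
solution of a semilinear wave system in $1+1$ dimensions can be continued
as long as it and its first derivatives stay bounded. The solution thus
extends through $Q$, contrary to the choice of $Q$.

We have shown that \emph{if $\Lambda>0$ and a subcritical brane satisfies
$a\ge a(0)$ and eq.~(\ref{window}), the curvature $Z$ is unbounded in its
radial development.} The region of large curvature is in causal contact
with the brane, so no horizon hides it. To avoid it one has to add
something to the bulk, such as a flux or another brane.

It is instructive to put in the numbers of the ``TeV brane'' of \cite{NS},
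which has $1/\ell\simeq1$~TeV, $1-\beta\sim10^{-9}$ and
$|p_r+p_\theta|\sim10^{-17}$ in our units. Averaging over the present
Hubble time gives $\varepsilon\lesssim10^{-44}$, so the error in
eq.~(\ref{A1}) is below $10^{-48}$ for any interior that obeys our energy
condition. The conditions (\ref{window}) are met by the proposed cosmology
once $\rho_m\ll(100~{\rm GeV})^4$, so its bulk curvature is unbounded. If
a brane of the same size is placed in a conical bulk instead, the
logarithm in eq.~(\ref{sqrtlog}) is about $100$ today. The total number of
$e$-folds is then below $3\times10^{-4}$ for $C_\infty=10^{-9}$, and below
$8$ even for a deficit angle of $\pi$.

\section{Conclusions and open issues}

We set out to match a thick cosmological brane of codimension two without
assuming that its interior is weakly curved. The exact conditions are
eqs.~(\ref{M1})--(\ref{M3}). For subcritical branes the dominant energy
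condition turns them into the estimates (\ref{A1})--(\ref{A3}). These
justify the condition of \cite{NS} for $k_x$ as a time average, well
beyond the regime in which it was proposed. They also show that the
deficit angle is controlled once a single further moment of the EMT is
known, and that it is not controlled without such information.

The Friedmann equation of \cite{NS} does not survive, because a term
neglected in the matching is as large as its curvature term. What
restricts the expansion is the bulk. A conical bulk allows only
$O(\sqrt{\ln\tau})$ $e$-folds, and a positive cosmological constant forces
unbounded curvature outside a brane that obeys eq.~(\ref{window}). Neither
result conflicts with the standard cosmology found in flux
compactifications \cite{VC}, where the extra dimensions close up and the
bulk contains more than a cosmological constant.

Several questions remain. Our estimates use homogeneity along the brane,
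whereas the approximate conditions of \cite{NS} were also written for
inhomogeneous metrics. They do not apply to supercritical branes, such as
those that localise gravity in an AdS bulk \cite{GS}. In the conical case
we have bounded the accumulated expansion, but have not proved that
$H\to0$ pointwise. For $\Lambda>0$ we have proved that the curvature is
unbounded, but not that it diverges in a finite time, although the static
solution suggests a time of order $\Lambda^{-1/2}$.

\end{document}
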